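# The tensor product of reciprocity sheaves is associative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the product of reciprocity sheaves defined by Rülling, Sugiyama and Yamazaki is associative and right exact over every perfect field. Reciprocity sheaves therefore form a closed symmetric monoidal abelian category. The main step is a Steinberg-type relation for characteristic forms. We also prove Zariski–Nagata purity and the Abbes–Saito formula for reciprocity sheaves along an arbitrary effective divisor on a smooth variety, without resolution of singularities.

## 1. Introduction

Fix a perfect field $k$. Let $\mathbf{NST}$ be the category of Nisnevich sheaves with transfers, with tensor product $\otimes$. Let $\mathbf{RSC}_{\rm Nis}\subset\mathbf{NST}$ be the category of reciprocity sheaves [KSY]. It contains the $\mathbb A^1$-invariant sheaves, the smooth commutative algebraic groups and the sheaves of differential forms.

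Each reciprocity sheaf $F$ has a canonical lift $\tilde F$ to modulus pairs. Rülling, Sugiyama and Yamazaki [RSY] extended Voevodsky's tensor product of $\mathbb A^1$-invariant sheaves by setting
$$T(F_1,\dots,F_r)=\bigl(\omega_!h_0^{\overline\square}(\tilde F_1\otimes\cdots\otimes\tilde F_r)\bigr)_{\rm Nis}.$$
This sheaf is usually written $(F_1,\dots,F_r)_{\mathbf{RSC}_{\rm Nis}}$.

### Previous results

It is shown in [RSY] that $T$ is lax monoidal and agrees with Voevodsky's product on $\mathbb A^1$-invariant sheaves. Associativity is left open there. Associativity and right exactness are both recorded as open in [OR, §4.1]. The difficulty is that $F\mapsto\tilde F$ is not right exact. Products of specific lifts of $\mathbb G_a$ and $\mathbb G_m$ have been computed in [RSY], by Koizumi [Ko], and most recently by Hiranouchi and Sugiyama [HS].

Rülling and Saito proved Zariski–Nagata purity [RS1] and the Abbes–Saito formula [RS3] for $\tilde F(X,R)$. They assume that $R$ has simple normal crossing support and that $(X,R)$ has a projective compactification with the same property. The compactification is unnecessary for sheaves of level at most $3$. Purity was also known for $R$ with smooth support [Sa1] and for reduced simple normal crossing divisors [Sa2].

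### New results

**Theorem A.** *Let $k$ be any perfect field.*

1. *For all reciprocity sheaves $F_i,G_j$, the canonical map*
$$T(F_1,\dots,F_r,G_1,\dots,G_s)\longrightarrow T\bigl(T(F_1,\dots,F_r),G_1,\dots,G_s\bigr)$$
*is an isomorphism.*
2. *$T$ preserves colimits in each variable. It makes $\mathbf{RSC}_{\rm Nis}$ a closed symmetric monoidal category with unit $\mathbb Z$.*
3. *If $\operatorname{char}k=0$, then $T(F_1,\dots,F_r)$ is the largest quotient of $F_1\otimes\cdots\otimes F_r$ that is a reciprocity sheaf.*

**Theorem B.** *Let $X$ be smooth, $R$ any effective Cartier divisor on $X$, $F$ a reciprocity sheaf, and $e\in F(X\setminus R)$. The following are equivalent.*

1. *$e\in\tilde F(X,R)$.*
2. *$e\in\tilde F(\operatorname{Spec}\mathcal O^h_{X,\eta},R)$ for every generic point $\eta$ of $R$.*
3. *$p_2^*e-p_1^*e$ extends to the dilatation $P_X^{(R)}$ of $X\times X$.*

Theorem A concerns sheaves. We do not treat the analogous question for presheaves, or the second product of [RSY], which uses the maximum of moduli in place of their sum.

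### Method

The starting point is Koizumi's idea in [Ko]. He describes maps out of such products as symbols with bounded ramification. Following Hu and Kriz [HK], he then obtains Steinberg relations by restricting to a diagonal on a toric modification where a pole disappears.

We apply this idea to the obstruction to boundedness, which is a characteristic form. On the surfaces $\sigma\eta=ut^m$, a double difference of the symbol loses its poles. The resulting relation (Lemma 4.2) kills the obstruction in characteristic $0$. In characteristic $p$ it reduces boundedness to a condition on Frobenius pullbacks along curves over $k$, and that condition passes to quotients.

## 2. Conventions and quoted results

A *function field* is a finitely generated extension of $k$. Sheaves are extended by colimits to essentially smooth schemes. We write $K\{t_1,\dots,t_d\}$ for the henselization of $K[t_1,\dots,t_d]$ at the origin, and $e(\rho)$ for $\rho^*e$. The letters $E,F,G$ denote reciprocity sheaves.

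### 2.1. Moduli

A *modulus pair* $(X,R)$ is a separated $k$-scheme of finite type with an effective Cartier divisor such that $U=X\setminus R$ is smooth. Products are given by
$$(X,R)\otimes(X',R')=(X\times X',\,R\times X'+X\times R').$$

For proper $X$, the group $\tilde F(X,R)$ consists of the $e\in F(U)$ with the following property. Let $S$ be smooth, and let $\Gamma$ be a prime correspondence from $\mathbb A^1_S$ to $U$. Suppose $\infty\ge R$ on the normalization of its closure in $\mathbb P^1_S\times X$. Then $\Gamma_0^*e=\Gamma_1^*e$.

In general, $\tilde F(X,R)$ is the union of the groups $\tilde F(\bar X,\bar R+B)$ over proper pairs with $X=\bar X\setminus B$ and $\bar R|_X=R$. We use these standard facts.

**(F1)** $\tilde F$ is a Nisnevich sheaf on modulus pairs and is functorial for admissible left proper correspondences. In particular, it has pullbacks along $f:X'\to X$ when $R'\ge f^*R$, and transfers along finite surjective $f$ when $f^*R\ge R'$. Moreover $F(U)=\bigcup_N\tilde F(X,NR)$. See [KSY] and [RS1, §2].

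**(F2)** Sheafification preserves reciprocity. The category $\mathbf{RSC}_{\rm Nis}$ is Grothendieck and is closed under subquotients and sums in $\mathbf{NST}$. See [Sa1, Theorem 0.1] and [KSY].

**(F3)** For connected essentially smooth $X$, the map $F(X)\to F(k(X))$ is injective, with image $\bigcap_{x\in X^{(1)}}F(\mathcal O_{X,x})$. See [Sa1, Theorem 0.2].

A rational section is *regular* at $x$ if it lies in $F(\mathcal O_{X,x})$. In codimension one, Nisnevich descent lets us test this on the henselization.

### 2.2. Close pairs and characteristic forms

Morphisms $\rho_1,\rho_2:Z\to X$ of essentially smooth schemes are *$R$-close* if $\rho_1^*R=\rho_2^*R$ is an effective Cartier divisor $R_Z$ and the morphisms agree on the scheme $R_Z$. Put
$$F^{AS}(X,R)=\{e\in F(X\setminus R): e(\rho_2)-e(\rho_1)\in F(Z)\text{ for all $R$-close pairs}\}.$$

For smooth $X$ there is a universal close pair $p_1,p_2:P=P_X^{(R)}\to X$, the *dilatation* [RS3, §2]. Write $\delta e=e(p_2)-e(p_1)$. If $X$ is affine and $R=\operatorname{div}r$, then
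$$\mathcal O(P)=\mathcal O(X\times X)[I_\Delta/r][(r'/r)^{-1}],$$
where a prime denotes pullback from the second factor.

If $z:X\to\mathbb A^d$ is étale, then so is
$$(p_1,(z'-z)/r):P\to X\times\mathbb A^d.\tag{2.1}$$
Indeed, the $z_i'-z_i$ generate $I_\Delta$ near the diagonal. There $P$ is open in the base change of $z$ along $(x,w)\mapsto z(x)+r(x)w$. Away from $R_P$ we have $P=U\times U$. Thus $p_1$ is smooth for every $R$.

We quote one inclusion.

**(F4)** If $X$ and the divisor $D$ are smooth, then $\tilde F(X,nD)\subset F^{AS}(X,nD)$. This needs no compactification hypothesis [RS3, §2].

For $m\ge2$, say that $e$ *satisfies $V(m)$ along $D$* if, for every $mD$-close pair, $e(\rho_2)-e(\rho_1)$ is regular and vanishes at all points of $D_Z$. Both $V(m)$ and membership in $F^{AS}$ are preserved by pulling back the section and the divisor. For $n\geq1$,
$$e\in F^{AS}(X,nD)\ \Longrightarrow\ e\text{ satisfies }V(n+1),\tag{2.2}$$
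because an $(n+1)D$-close pair maps $D_Z$ into the diagonal of $P^{(nD)}_X$.

Suppose $X$ has étale coordinates $z$. Let $\Lambda$ be henselian local, $\rho\in X(\Lambda)$ and $w\in\mathfrak m_\Lambda^{\oplus d}$. We write $\rho+w$ for the unique point with coordinates $z(\rho)+w$ that agrees with $\rho$ at the closed point. It agrees with $\rho$ modulo $(w)$.

Now let $D=\operatorname{div}x$ with $x=z_1$, let $m\ge2$, and let $e\in F^{AS}(X,mD)$. The map (2.1) identifies $p_1^{-1}D$ with $D\times\mathbb A^d$. The restriction of $\delta e$ is the *characteristic form* $\operatorname{ch}_m(e)\in F(D\times\mathbb A^d)$ of [RS3]. For an $mD$-close pair, at every point of $D_Z$ we have
$$e(\rho_2)-e(\rho_1)=\operatorname{ch}_m(e)\Bigl(\rho_1,\frac{z(\rho_2)-z(\rho_1)}{x(\rho_1)^m}\Bigr).\tag{2.3}$$
So $V(m)$ is equivalent to $\operatorname{ch}_m(e)=0$.

The form is additive in its vector argument. To see this, take $s\in D(K)$ and $\rho=s+t\partial_x$ over $K\{t\}$, where $\partial_x$ is the first basis vector. Apply (2.3) to the three points $\rho$, $\rho+t^mw$ and $\rho+t^m(w+w')$.

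### 2.3. Local symbols

Let $W$ be an integral quasi-projective scheme of dimension $d$ over a function field $K$. Let $\mathbf w=(w_0,\dots,w_d)$ be a chain of specializations with $\dim\overline{\{w_i\}}=i$. Rülling and Saito [RS2] construct biadditive pairings
$$(-,-)_{\mathbf w}:F(K(W))\times K^M_d(K(W))\to F(K).$$
They are unchanged by shrinking $W$ around $w_0$. We use the following cases of the properties listed in [RS3, §1].

**(S1)** For $d=0$, $(e,n)=n\operatorname{Tr}e$. If $d\ge1$ and both $W$ and $e$ are regular at $w_{d-1}$, then
$$(e,\beta)_{\mathbf w}=(e(w_{d-1}),\partial\beta)_{(w_0,\dots,w_{d-1})}.$$

**(S2)** For $d\ge2$, the sum of $(e,\beta)_{\mathbf w}$ over all choices of $w_{d-1}$, with the other points fixed, is zero. On a projective curve, the sum over all $w_0$ is zero.

**(S3)** Let $f:W'\to W$ be a dominant morphism of such schemes. Suppose $f$ is étale at a point $w'$ and maps $\overline{\{w'\}}$ isomorphically onto $\overline{\{w_{d-1}\}}$. Then $(e,\beta)_{\mathbf w}=(f^*e,f^*\beta)_{\mathbf w'}$, where $\mathbf w'$ is the lifted chain.

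**(S4)** On a regular curve, given $e$ and a closed point $w$, we have $(e,f)_w=0$ for all $f$ sufficiently close to $1$ at $w$.

## 3. Purity and the Abbes–Saito formula

Comparing dilatations with local symbols is the strategy of [RS3]. Here Lemma 3.4 replaces the smooth compactification.

**Lemma 3.1.** *Let $W$ be smooth, affine and connected of dimension $d+1$ over $K$. Let $D=\operatorname{div}\pi$ be smooth over $K$ and irreducible, with generic point $\xi$. Suppose $e\in F(W\setminus D)$ satisfies $V(n+1)$, with $n\ge1$. Then*
$$(e,\{h,u_1,\dots,u_d\})_{\mathbf w}=0$$
*for all chains through $\xi$, all $h\in1+\pi^n\mathcal O_\xi$, and all $u_i\in\mathcal O_\xi^\times$.*

*Proof.* We may assume that the $d\bar u_i$ form a basis of $\Omega_{K(\xi)/K}$. Indeed, suppose $d\bar u_j$ is the first one lying in the span of its predecessors. Choose a unit $v$ with $d\bar v$ outside that span, write $u_j=(u_jv)/v$, and use multilinearity and induction.

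The maps $(\pi h,u)$ and $(\pi,u)$ to $\mathbb A_K^{d+1}$ are now étale near $\xi$ and agree on $D$. Their fibre product contains the generic point $\xi'$ of the diagonal copy of $D$. Let $W'\subset W\times_KW$ be the closure of its component through $\xi'$.

Both projections $\rho_1,\rho_2:W'\to W$ satisfy (S3), with the same lifted chain $\mathbf w'$. Also
$$\rho_1^*\{\pi h,u_1,\dots,u_d\}=\rho_2^*\{\pi,u_1,\dots,u_d\}=:\beta.$$
Hence the symbol in the statement equals $(e(\rho_1)-e(\rho_2),\beta)_{\mathbf w'}$.

On $\mathcal O_{W',\xi'}$, the two projections agree on the residue field, and their étale coordinates $(\pi,u)$ agree modulo $\pi^{n+1}$. So they are $(n+1)D$-close. Now apply $V(n+1)$ and (S1). ∎

**Lemma 3.2.** *Let $c$ be a closed point of a regular curve $C$ over a function field $K$. Write $\mathcal O_{C,c}=\mathcal O_{M,\xi}$, where $M$ is smooth over $k$ and $\xi$ is the generic point of a smooth divisor $D$. If $e\in F^{AS}(M,nD)$ with $n\ge1$, then $(e,f)_c=0$ for all $f\in1+\mathfrak m_c^n$.*

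The residue field of $c$ is allowed to be inseparable over $K$.

*Proof.* Shrink $M$ so that it is affine, $D=\operatorname{div}\pi$, and $f$ is a unit in $1+\pi^n\mathcal O(M)$. The map $\mathcal O(M)\otimes_kK\to\mathcal O_{C,c}$ determines a closed point $z\in M_K$ and a surjection $\mathcal O_{M_K,z}\to\mathcal O_{C,c}$. Its kernel has generators $u_1,\dots,u_d$ such that $(\pi,u_1,\dots,u_d)$ is a regular system of parameters.

Near $z$, put $M_j=\{u_1=\dots=u_j=0\}$ and $D_j=M_j\cap D_K$. Let $c_j$ be the symbol
$$(e|_{M_j},\{f,u_{j+1},\dots,u_d\})$$
along the chain $D_d\subset\dots\subset D_j\subset M_j$.

For $j<d$, apply (S2) to the prime divisors of $M_j$ containing $D_{j+1}$. By (S1), only $D_j$ and $M_{j+1}$ contribute, so $c_j=\pm c_{j+1}$. Now $c_0=0$ by (2.2) and Lemma 3.1, while $c_d=(e,f)_c$. ∎

**Proposition 3.3.** *Let $(\bar X,\bar R)$ be a proper modulus pair and $e\in F(\bar X\setminus\bar R)$. Consider all morphisms $\rho:M\to\bar X$ with $M$ smooth and $\rho^*\bar R=nD$, where $D$ is a smooth irreducible divisor and $n\ge1$. Suppose that for each of them $e(\rho)\in F^{AS}(M,nD)$, after shrinking $M$ around the generic point of $D$. Then $e\in\tilde F(\bar X,\bar R)$.*

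*Proof.* Let $\Gamma$ be as in §2.1. By (F3), we may replace $S$ by its function field $K$. The normalized closure of $\Gamma$ is then a regular projective curve $C$, with a finite map $\lambda:C\to\mathbb P^1_K$ satisfying $\lambda^*\infty\ge\bar R|_C$.

The function $f=\lambda/(\lambda-1)$ is congruent to $1$ modulo $\bar R|_C$. By (S1) and (S2),
$$\Gamma_0^*e-\Gamma_1^*e=-\sum_{c\in\bar R|_C}(e,f)_c.$$
Every term vanishes by Lemma 3.2. ∎

A *geometric DVR* is the local ring $O$ of a smooth $k$-scheme at a point of codimension one. Let $L$ be its fraction field, $v$ its valuation and $\pi$ a uniformizer. For $\rho\in L^l$, put
$$v(\rho)=\min_iv(\rho_i),\qquad h(\rho)=\max(0,-v(\rho)).$$

**Lemma 3.4.** *Let $V\subset\mathbb A^l$ be closed, smooth and equidimensional, and let $g\in F(V)$. There is an integer $N\ge1$ such that, for every geometric DVR $O$ and all $\rho,\rho'\in V(L)$,*
$$h(\rho)>0,\quad v(\rho'-\rho)\ge Nh(\rho)\quad\Longrightarrow\quad g(\rho')-g(\rho)\in F(O).$$

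*Proof.* We join the two points by a disc, using the rescaling familiar from Newton's lemma. Let $\bar V\subset\mathbb P^l$ be the closure and $H$ the hyperplane at infinity. Choose $N_0\ge1$ with $g\in\tilde F(\bar V,N_0H)$. Put $h=h(\rho)$, $\varpi=\pi^h$ and $c=\operatorname{codim}V$.

Fix generators of the ideal of $V$. The $c\times c$ minors of their Jacobian generate the unit ideal of $\mathcal O(V)$. So one of these minors has valuation at $\rho$ at most a fixed multiple of $h$. Let $f=(f_1,\dots,f_c)$ be the corresponding generators, and let $J$ be their Jacobian at $\rho$.

By Cramer's rule, there is an integer $C\ge0$, independent of $O$ and $\rho$, with the following property. The matrix $J$ has a right inverse $B$, and all entries of $B$ and all Taylor coefficients of $f$ at $\rho$ have valuation at least $-Ch$.

Set $A=3C+1$ and $N=A+C+N_0$. Then $w=(\rho'-\rho)/\varpi^{A+N_0}$ satisfies $v(w)\ge Ch$. With variables $t$ and $y=(y_1,\dots,y_c)$, put
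$$\zeta(t,y)=\rho+\varpi^A(wt+By),\qquad Q(t,y)=\varpi^{-A}f(\zeta(t,y)).$$
The linear part of $Q$ is $y+Jwt$, which is integral. Its coefficients of degree $j\ge2$ have valuation at least
$$\bigl((j-1)A-(j+1)C\bigr)h>0.$$
Let $Z$ be the localization of $\operatorname{Spec}O[t,y]/(Q)$ at $(\pi,t,y)$. It is essentially smooth over $O$, hence integral.

The scheme $Z$ has the two sections $(0,0)$ and $(\varpi^{N_0},0)$, which $\zeta$ sends to $\rho$ and $\rho'$. Near $\rho$, the scheme $\{f=0\}$ coincides with $V$. Since $Z$ is integral, $\zeta$ maps $Z[1/\pi]$ into $V$.

As $\zeta-\rho$ is integral, $\zeta$ extends to a morphism $Z\to\bar V$ with $\zeta^*H=\operatorname{div}\varpi$. Thus $g(\zeta)\in\tilde F(Z,N_0\operatorname{div}\varpi)$. The two sections are $N_0\operatorname{div}\varpi$-close. After spreading out, (F4) gives the claim. ∎

**Proof of Theorem B.** Clearly (1) implies (2).

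Assume (2). By the sheaf property, $e$ has modulus $R$ on a Zariski neighbourhood of each generic point of $R$. We may take the support of $R$ to be smooth there. Since $p_1$ is smooth, the generic points of $R_P$ lie over those of $R$. So (F4) and (F3) give (3).

Assume (3). Statement (1) is local, so let $X\subset\mathbb A^l$ be closed and connected, with coordinates $\zeta_i$. Let $R=\operatorname{div}r$ for a polynomial $r$ of degree $b$. On the projective closure $\bar X$, the Cartier divisor $\bar R=\operatorname{div}r+bH$ is effective.

Embed $P$ in affine space by the functions
$$\zeta_i,\qquad(\zeta_i'-\zeta_i)/r,\qquad r/r'.\tag{3.1}$$
Let $N$ be given by Lemma 3.4 for $\delta e\in F(P)$. We verify the hypothesis of Proposition 3.3 for $(\bar X,\bar R+(N+2)H)$, which will prove (1).

Take $\rho:M\to\bar X$ as in that proposition, and let $h$ be the multiplicity of $D$ in $\rho^*H$. If $h=0$, then $\rho$ maps into $X$, and we simply pull back (3).

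Suppose $h>0$, so that $n=v(r(\rho))+(b+N+2)h$. Let $O$ be the local ring of $P_M^{(nD)}$ at the generic point over $D$, and put $\rho_i=\rho p_i$. Each $\zeta_j(\rho)$ is a regular function divided by $\pi^h$. Since $p_1\equiv p_2$ modulo $\pi^n$, we get
$$v(\rho_2-\rho_1)\ge n-2h=v(r(\rho))+(b+N)h.$$
Consequently
$$v(r(\rho_2)-r(\rho_1))\ge v(r(\rho))+Nh.$$

In the coordinates (3.1), the points $(\rho_1,\rho_1)$ and $(\rho_1,\rho_2)$ of $P$ therefore differ by a vector of valuation at least $Nh$. The first point has height $h$. By Lemma 3.4,
$$e(\rho_2)-e(\rho_1)=\delta e(\rho_1,\rho_2)-\delta e(\rho_1,\rho_1)\in F(O).$$
By (F3), $e(\rho)\in F^{AS}(M,nD)$. ∎

We also need to know that the modulus drops when the characteristic form vanishes. Under the compactification hypothesis, this is [RS3, Theorem 2].

**Lemma 3.5.** *Let $C$ be a smooth connected curve over $K$, let $o\in C(K)$, and put $K'=K(C)$. Let $g\in F(K')$. Suppose that on $C_{K'}$ we have $(g,f)_o=0$ for every unit $f$ at $o$. Then $g$ is regular at $o$.*

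*Proof.* Let $\bar C$ be the regular compactification. Let $B\subset\bar C\setminus\{o\}$ be the finite set where $g$ is not regular. Put $O=\mathcal O_{C,o}$, and let $\Delta$ be the diagonal divisor in the regular scheme $\bar C\times_K\operatorname{Spec}O$.

In the semilocal ring at $(B\cup\{o\})\times\{o\}$, choose an equation $f$ of $\Delta$. After multiplying by a unit, we may assume that $f$ is congruent to $1$ to any prescribed order along $B\times\operatorname{Spec}O$.

Then $\operatorname{div}f=\Delta+\Gamma$, where $\Gamma$ avoids $(B\cup\{o\})\times\operatorname{Spec}O$. The closed fibre is irreducible, so $\Gamma$ is finite over $O$. On the generic fibre, (S1), (S2) and (S4) give
$$g+\Gamma^*g+(g,f)_o=0.$$
There $f$ is a unit at $o$. Hence $g=-\Gamma^*g\in F(O)$. ∎

**Proposition 3.6.** *Let $X$ and the divisor $D$ be smooth, and let $n\ge1$. If $e\in F(X\setminus D)$ satisfies $V(n+1)$, then $e\in\tilde F(X,nD)$.*

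*Proof.* Work locally in étale coordinates, with $D=\operatorname{div}x$ irreducible. By Theorem B and (F3), it suffices to show that $\delta e$ is regular on the henselization of $P^{(nD)}_X$ at the generic point over $D$. This ring is $K\{t\}$ for a function field $K$, with $t=x(p_1)$. Over it, $p_2=p_1+t^nw$ for some vector $w$.

Choose a Nisnevich neighbourhood $(C,o)$ of $0\in\mathbb A^1_K$ on which $p_1,p_2,w$ are defined. The point $\rho=p_1+yw$ is defined on a Nisnevich neighbourhood $\Sigma$ of $(o,0)$ in $C\times\mathbb A^1_y$. It restricts to $p_1$ on $\{y=0\}$ and to $p_2$ on $\{y=t^n\}$.

The function $\pi=x(\rho)$ is a uniformizer on both curves. So $\{\pi=0\}$ is smooth near the origin and transversal to both. Since $\pi\equiv t$ modulo $y$, we can write
$$y-t^n=\epsilon y-\pi^n.$$
Restricting to $\{\pi=0\}$ shows that $\epsilon$ is a unit at the origin. Put
$$h=\frac{y-t^n}{\epsilon y}=1-\frac{\pi^n}{\epsilon y}.$$

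Extend scalars to $K'=K(C)$, and let $f$ be a unit on $C_{K'}$ at $o$. Apply (S2) to $(e(\rho),\{h,f\})$ and the curves through the origin of $\Sigma_{K'}$. The curve $\{\pi=0\}$ contributes zero, by Lemma 3.1. By (S1) and (S3), the remaining terms give
$$(e(p_2),f)_o-(e(p_1),f)_o=0.$$
Lemma 3.5 finishes the proof. ∎

## 4. A Steinberg-type relation and boundedness

For smooth $Y$, put $E^Y(X)=E(X\times Y)$. If $\mathcal X,\mathcal Y$ are proper modulus pairs and $Y$ is the interior of $\mathcal Y$, the definition of a modulus gives
$$\tilde E(\mathcal X\otimes\mathcal Y)\subset\widetilde{E^Y}(\mathcal X).\tag{4.1}$$
In particular, $E^Y$ is a reciprocity sheaf.

Call a morphism $\theta:F\to E^Y$ *bounded* if
$$\theta\bigl(\tilde F(X,R)\bigr)\subset\tilde E(X\times Y,R\times Y)$$
for all smooth $X$ and all effective Cartier divisors $R$ on $X$.

Suppose $\operatorname{char}k=p>0$, and let $q$ be a power of $p$. For a smooth projective connected curve $C$ over $k$, let $\Phi_q:C_q\to C$ be its normalization in $k(C)^{1/q}$. This map is bijective and preserves the residue fields of closed points. For a divisor $R$ on $C$, let $R_q$ be the divisor on $C_q$ with the same multiplicities, so that $\Phi_q^*R=qR_q$.

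Functions on $C$ are $q$-th powers of functions on $C_q$. So $\Phi_q$ takes $R_q$-close pairs to $R$-close pairs. By Theorem B,
$$\Phi_q^*\tilde F(C,R)\subset\tilde F(C_q,R_q).\tag{4.2}$$

**Theorem 4.1.** *In characteristic $0$, every morphism $\theta:F\to E^Y$ is bounded. In characteristic $p$, it is bounded if and only if the following holds.*

**(Fr)** *For every smooth projective connected curve $C/k$ and every $a\in F(k(C))$, there is an effective divisor $R$ on $C$ such that*
$$\theta(\Phi_q^*a)\in\tilde E(C_q\times Y,R_q\times Y)\quad\text{for all powers }q\text{ of }p.$$

The useful feature of (Fr) is that it does not mention the modulus of $a$. Its necessity follows from (4.2). We prove the rest in four steps.

### Step 1. The obstruction

By Theorem B, we may assume that $X$ and $Y$ have étale coordinates and that $R=nD$. Here $n\ge1$, and $D=\operatorname{div}x$ for the first coordinate $x$.

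Let $a\in\tilde F(X,nD)$ and $e=\theta(a)$. By (F1), $e$ has modulus $mD\times Y$ for some $m$. By Proposition 3.6 and descending induction, it suffices to prove that $\operatorname{ch}_m(e)=0$ whenever $m>n$.

Let $\rho_1,\rho_2:Z\to X$ be $\mu D$-close with $\mu\ge n$, and let $y:Z\to Y$ be any morphism. Apply $\theta$ to $a(\rho_2)-a(\rho_1)$ and pull back along $(\mathrm{id},y)$. By (F4) and (2.2),
$$e(\rho_2,y)-e(\rho_1,y)\ \text{ is regular on $Z$, and vanishes on $D_Z$ if }\mu>n.\tag{4.3}$$

So $\operatorname{ch}_m(e)$ vanishes in the $X$-directions. Fix a coordinate direction $\partial$ of $Y$, and define $\psi\in E(D\times Y\times\mathbb A^1)$ by
$$\psi(s,y,u)=\operatorname{ch}_m(e)\bigl((s,y),u\partial\bigr).$$
It is additive in $u$. It remains to prove that $\psi=0$.

### Step 2. The relation

**Lemma 4.2.** *Let $K$ be a function field, $y\in Y(K)$, $u\in K$, $\gamma\in D(K\{\sigma\})$ and $\epsilon\in1+\sigma K\{\sigma\}$. Then*
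$$\vartheta(\sigma)=\psi\Bigl(\gamma(\sigma),y,\frac{u}{\sigma\epsilon(\sigma)^m}\Bigr)-\psi\Bigl(\gamma(0),y,\frac u\sigma\Bigr)$$
*is regular at $\sigma=0$, and its value there is $0$.*

*Proof.* Put $\rho(\sigma,t)=\gamma(\sigma)+t\epsilon(\sigma)\partial_x$. Let $\mu\in\{m-1,m\}$, so that $\mu\ge n$. Over $\Lambda=K\{\alpha,\beta\}$, substitute
$$t=\alpha\beta,\qquad\sigma=\alpha^\mu,\qquad\eta=u\alpha^{m-\mu}\beta^m.$$
These satisfy $\sigma\eta=ut^m$. Consider the following element of $E(\Lambda[1/\alpha\beta])$:
$$g=e(\rho(\sigma,t),y+\eta\partial)-e(\rho(\sigma,t),y)-e(\rho(0,t),y+\eta\partial)+e(\rho(0,t),y).$$

On $\Lambda[1/\beta]$, the points $\rho(\sigma,t)$ and $\rho(0,t)$ are $\mu D$-close. Pair the first term with the third and the second with the fourth. By (4.3), $g$ is regular there. If $\mu=m$, it also vanishes at the generic point of $\{\alpha=0\}$.

On $\Lambda[1/\alpha]$, the element $\eta$ is divisible by $t^m$. Pair the first term with the second and the third with the fourth. Both pairs are $m(D\times Y)$-close, so $g$ is regular there too. By (2.3), its value at the generic point of $\{\beta=0\}$ is $\vartheta(\alpha^\mu)$.

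By (F3), $g\in E(\Lambda)$. Restricting to $\{\beta=0\}$ shows that $\vartheta(\alpha^\mu)$ is regular at $\alpha=0$. The extension $K\{\sigma\}\subset K\{\alpha\}$ is finite flat of degree $\mu$, so taking the transfer shows that $\mu\vartheta$ is regular. This holds for both $\mu=m-1$ and $\mu=m$. Hence $\vartheta$ is regular.

Finally take $\mu=m$. By (F3), $g$ vanishes on all of $\{\alpha=0\}$, and so at the origin. Its value at the origin is also $\vartheta(0)$. ∎

Take $\gamma=s$ constant and $\epsilon=1+\sigma$. By additivity,
$$\vartheta=\psi\Bigl(s,y,u\frac{(1+\sigma)^{-m}-1}{\sigma}\Bigr),$$
whose value at $0$ is $-m\psi(s,y,u)$. Thus $m\psi=0$. In characteristic $0$ this gives
$$\psi(s,y,u)=m\psi(s,y,u/m)=0,$$
and the theorem follows.

From now on, assume that $\operatorname{char}k=p$ and that (Fr) holds.

### Step 3. Vanishing over closed points

Let $s\in D$ be a closed point. Choose a smooth curve in $X$ through $s$, transversal to $D$. Let $C$ be its smooth compactification and $a_C\in F(k(C))$ the restriction of $a$. By (Fr), there is $N\ge1$, independent of $q$, such that $\theta(\Phi_q^*a_C)$ has modulus $N$ along $s_q\times Y$.

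Choose $q$ with $qm>N$. Work on the henselization of $C_q\times Y\times\mathbb A^1$ at a generic point of $s_q\times Y\times\mathbb A^1$, with projections $(c,y,u)$. Here $x$ has valuation $q$. So the points $(c,y)$ and $(c,y+x^mu\partial)$ are $(N+1)(s_q\times Y)$-close.

By (2.2), the difference of the values of $\theta(\Phi_q^*a_C)$ at these two points vanishes at the closed point. By (2.3), applied on $X\times Y$, that difference specializes to $\psi(s,y,u)$. Since $k(s_q)=k(s)$, (F3) shows that $\psi$ vanishes on $s\times Y\times\mathbb A^1$.

### Step 4. Vanishing over all points

We prove that $\psi|_{s\times Y\times\mathbb A^1}=0$ for every $s\in D$, by induction on $j=\operatorname{trdeg}_kk(s)$. Step 3 is the case $j=0$.

Let $j\ge1$. Write $k(s)=K_0(S)$, where $K_0$ is a function field of transcendence degree $j-1$ and $S$ is a smooth, geometrically connected affine $K_0$-curve mapping to $D$. Let $K\supset k(s)$ be a function field, let $y\in Y(K)$, and let $\xi\in S(K)$ be the tautological point.

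Choose a function $w$ on $S_K$ whose only pole is a simple pole at $\xi$. Let $K'=K(c)$ with $c$ transcendental, and put
$$g=\psi(-,y,cw)\in E(S_{K'}\setminus\xi).$$

The points at infinity of $S_{K'}$ lie over the finitely many places of $K_0(S)$ outside $S$. By (S4) and weak approximation, there is $f\in K_0(S)^\times$ such that:

- the symbol $(g,f)$ vanishes at every point at infinity of $S_{K'}$;
- $f$ has a simple zero at some closed point of $S$ separable over $K_0$.

The second condition gives $df\ne0$.

The zeros and poles of $f$ on $S_{K'}$ lie over closed points of $S$. The section $g$ vanishes at them, by induction. So (S1) and (S2) give $(g,f)_\xi=0$.

Since $\xi$ lies over the generic point of $S$, the function $\sigma=1-f/f(\xi)$ is a uniformizer at $\xi$. Choose $b\in K^\times$ such that $w-b/\sigma$ is regular at $\xi$, and put
$$g'=\psi(s,y,cb/\sigma).$$
By additivity and Lemma 4.2 with $\epsilon=1$, the difference $g-g'$ is regular at $\xi$. As $f$ is a unit there, (S1) and (S3) give
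$$\bigl(g',f(\xi)(1-\sigma)\bigr)_{\sigma=0}=0$$
on the projective $\sigma$-line over $K'$.

On that line, $g'$ is regular away from $0$ and vanishes at $\infty$. By (S2), $g'(1)=\psi(s,y,cb)=0$. Since $cb$ is transcendental over $K$, (F3) shows that $\psi(s,y,-)\in E(\mathbb A^1_K)$ is zero.

This completes the induction. Hence $\psi=0$, and Theorem 4.1 is proved. ∎

## 5. The tensor product

A *symbol* is a morphism $\varphi:F_1\otimes\cdots\otimes F_r\to E$ in $\mathbf{NST}$. Equivalently, it is a family of multiadditive maps
$$\prod_iF_i(U_i)\to E\Bigl(\prod_iU_i\Bigr),\qquad(a_i)\mapsto\varphi(a_1\boxtimes\cdots\boxtimes a_r),$$
natural for finite correspondences in each variable. Call $\varphi$ *bounded* if it maps $\prod_i\tilde F_i(\mathcal X_i)$ into $\tilde E(\bigotimes_i\mathcal X_i)$ for all proper modulus pairs $\mathcal X_i$.

The sheaf $T(F_1,\dots,F_r)$ is a quotient of $F_1\otimes\cdots\otimes F_r$, and
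$$\operatorname{Hom}(T(F_1,\dots,F_r),E)=\{\text{bounded symbols }F_1\otimes\cdots\otimes F_r\to E\}.\tag{5.1}$$
Indeed, the adjunctions defining $T$ identify the left side with morphisms $\bigotimes_i\tilde F_i\to\tilde E$ of presheaves on proper modulus pairs. Compare [RSY, §4] and [Ko, §3].

**Proposition 5.1.** *A symbol $\varphi$ is bounded if and only if it is bounded in each variable. The latter means that, for every $i$ and all $a_j\in F_j(Y_j)$ with $j\ne i$, the induced morphism $F_i\to E^{\prod_{j\ne i}Y_j}$ is bounded.*

*Proof.* Necessity follows by taking products of compactifications.

Conversely, let $\mathcal X_i=(\bar X_i,R_i)$ be proper and $a_i\in\tilde F_i(\mathcal X_i)$. We apply Proposition 3.3 to $\bigotimes_i\mathcal X_i$. Take $\rho=(\rho_i):M\to\prod_i\bar X_i$ as there, with $\rho_i^*R_i=n_iD$. Then $a_i(\rho_i)\in\tilde F_i(M,n_iD)$.

By hypothesis, $\varphi(\boxtimes_ia_i(\rho_i))$ has modulus $n_i$ at the generic points of $\mathrm{pr}_i^{-1}D\subset M^r$. By Theorem B, it lies in
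$$\tilde E\Bigl(M^r,\sum_in_i\,\mathrm{pr}_i^*D\Bigr).$$
Its restriction to the diagonal therefore has modulus $(\sum_in_i)D$. Now apply (F4) and Proposition 3.3. ∎

**Proposition 5.2.** *Let $\tau_\lambda:F_{\lambda,1}\otimes\cdots\otimes F_{\lambda,r_\lambda}\to F$ be a jointly surjective family of bounded symbols. A symbol*
$$\varphi:F\otimes G_1\otimes\cdots\otimes G_s\to E$$
*is bounded if and only if every $\varphi_\lambda=\varphi\circ(\tau_\lambda\otimes\mathrm{id})$ is bounded.*

*Proof.* Necessity is immediate. Suppose that all $\varphi_\lambda$ are bounded. We use Proposition 5.1.

Fields are Nisnevich points. So any section of $F$ over a smooth scheme is, on a dense open subset, a finite sum of sections
$$\Gamma^*\tau_\lambda(a_1\boxtimes\cdots\boxtimes a_{r_\lambda}),\tag{5.2}$$
with $\Gamma$ a finite correspondence.

*The variable $G_j$.* By Theorem B, we may restrict the fixed section of $F$ to a dense open subset. We may thus assume it has the form (5.2). The required modulus then follows from the boundedness of $\varphi_\lambda$, by pullback along $\Gamma\times\mathrm{id}$.

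*The variable $F$.* Fix sections of the $G_j$, giving a morphism $\theta:F\to E^Y$. By Theorem 4.1, we need only check (Fr) in characteristic $p$.

By (5.2), $F(k(C))$ is generated by elements $\pi_*a'$ of the following kind. The map $\pi:C'\to C$ is a finite morphism of smooth projective curves. The section $a'$ is the restriction to the diagonal of $\tau_\lambda(\boxtimes_ia_i)$, with $a_i\in F_{\lambda,i}(k(C'))$. It suffices to check (Fr) on these generators.

Choose a modulus $R_i$ for $a_i$, and put $R'=\sum_iR_i$. By (4.2), $\Phi_q^*a_i$ has modulus $(R_i)_q$. The boundedness of $\varphi_\lambda$, followed by restriction to the diagonal, gives
$$\theta(\Phi_q^*a')\in\tilde E(C'_q\times Y,R'_q\times Y)\quad\text{for all }q.$$

We have $\Phi_q^*\pi_*=(\pi_q)_*\Phi_q^*$. Indeed, both correspondences are supported on the irreducible scheme $C_q\times_CC'$, and both have degree $\deg\pi$ over $C_q$.

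Choose $R$ with $\pi^*R\ge R'$. Then $\pi_q^*R_q\ge R'_q$. By (F1), $\theta(\Phi_q^*\pi_*a')$ has modulus $R_q\times Y$ for all $q$. This is (Fr). ∎

**Proof of Theorem A.**

(1) Put $F=T(F_1,\dots,F_r)$, and let $\tau:\bigotimes_iF_i\to F$ be the universal bounded symbol. Let
$$\chi:\bigotimes_iF_i\otimes\bigotimes_jG_j\to E$$
be bounded. For sections $b_j\in G_j(Y_j)$, put $Y=\prod_jY_j$. By (4.1), $\chi(-,b_1,\dots,b_s)$ is a bounded symbol with values in $E^Y$. It therefore factors uniquely through $F$.

By uniqueness, these factorizations are multiadditive in the $b_j$ and natural for finite correspondences. Hence $\chi=\varphi\circ(\tau\otimes\mathrm{id})$ for a unique symbol $\varphi$. By Proposition 5.2, $\varphi$ is bounded. Conversely, a bounded $\varphi$ gives a bounded $\chi$. So the two sides of (1) represent the same functor, by (5.1).

(2) Let $F=\varinjlim F_\lambda$ be any colimit in $\mathbf{RSC}_{\rm Nis}$. By (F2), it is also the colimit in $\mathbf{NST}$. A symbol with first variable $F$ is thus a compatible family of symbols with first variables $F_\lambda$. Every morphism $F_\lambda\to F$ is a bounded symbol. By Proposition 5.2, the symbol on $F$ is bounded exactly when all members of the family are. So $T$ preserves colimits in each variable.

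Symmetry follows from (5.1). Every symbol $\mathbb Z\otimes F\to E$ is bounded, so $T(\mathbb Z,F)=F$. Part (1) and symmetry give the associativity isomorphism.

All these isomorphisms are induced on quotients by the corresponding isomorphisms in $\mathbf{NST}$. The coherence diagrams therefore commute. Finally, a colimit-preserving endofunctor of a Grothendieck category has a right adjoint, so the monoidal structure is closed.

(3) In characteristic $0$, every symbol is bounded, by Theorem 4.1 and Proposition 5.1. Now apply (5.1). ∎

Write $h_0^{\rm Nis}=(\omega_!h_0^{\overline\square}(-))_{\rm Nis}$.

**Corollary 5.3.** *Suppose $\operatorname{char}k=0$. Let $M_1,\dots,M_r$ be cube-invariant presheaves on proper modulus pairs, and put $F_i=(\omega_!M_i)_{\rm Nis}$. Then*
$$h_0^{\rm Nis}(M_1\otimes\cdots\otimes M_r)\cong T(F_1,\dots,F_r).$$
*In particular, for proper modulus pairs there is a Künneth formula*
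$$h_0^{\rm Nis}(\mathcal X\otimes\mathcal Y)\cong T\bigl(h_0^{\rm Nis}\mathcal X,\,h_0^{\rm Nis}\mathcal Y\bigr).$$

*Proof.* Both sides of the first formula are reciprocity sheaves and quotients of $\bigotimes_iF_i$. The units $M_i\to\tilde F_i$ give a map of quotients from left to right. Theorem A(3) gives one from right to left. ∎

Thus, in characteristic $0$, the products computed in [RSY], [Ko] and [HS] do not depend on the chosen lifts. The boundedness hypothesis in Koizumi's theorem on Steinberg relations is also automatic in that case.

**Remark 5.4.** Theorem A(3) fails in every positive characteristic. The section $x^{-q}$ of $\mathbb G_a$ has modulus $2$ at $x=0$ for all powers $q$ of $p$. But $yx^{-q}$ does not have modulus $n$ along $x=0$ when $n<q$, as one sees by replacing $y$ with $y+x^n$ in (F4). So multiplication $\mathbb G_a\otimes\mathbb G_a\to\mathbb G_a$ is not bounded.
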